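\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Invariant density estimation from discrete and asynchronous observations of a diffusion: a short proof of the convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the kernel estimator of the invariant density of a $d$-dimensional diffusion, $d\ge2$, whose components are observed at discrete and possibly different times. Amorino and Gloter found its pointwise convergence rates over anisotropic H\"older classes. Their argument treats separately the dimension, the ordering of the smoothness indices, the size of the sampling step and the asynchronicity. We deduce all these rates from one variance bound and one bias bound. For the variance, we dominate the diffusion by a Brownian motion with independent components, which bounds each short-range covariance by a product of one-dimensional integrals. For the bias, we freeze the diffusion matrix at a single point. The only results used without proof are the Gaussian bounds on the transition density and Harris' theorem.

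\medskip\noindent
Non-parametric estimation, ergodic diffusion, anisotropic smoothness, asynchronous sampling, Gaussian bounds.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of the invariant density $\pi$ of the diffusion
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_s)\,dW_s ,
\end{equation}
where $W$ is a Brownian motion in $\R^d$ and $d\ge2$. Each component of $X$ is recorded $n$ times in $(0,T_n]$, with gaps of at most $\Delta_n$, where $T_n\to\infty$ and $\Delta_n\to0$. The density has H\"older smoothness $\beta_l$ in the $l$-th direction, with $\beta_1\le\dots\le\beta_d$.

For a continuous record of a reversible diffusion, kernel estimators were analysed by Dalalyan and Reiss \cite{DR}, and by Strauch \cite{St} in the anisotropic case. The special role of the two smallest indices was found in \cite{Am}, for processes with jumps. The minimax rates for \eqref{eq:model} were obtained in \cite{AGc}. Discrete observations are the subject of Amorino and Gloter \cite{AG} (see \cite{AGm} for $d=1$). Let $\bar\beta$ be the harmonic mean of $\beta_1,\dots,\beta_d$ and $\bar\beta_3$ that of $\beta_3,\dots,\beta_d$. For $d\ge3$, the main result of \cite{AG} bounds the mean squared error by a multiple of
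\[
\Big(\frac{\ell_n}{T_n}\Big)^{\frac{2\bar\beta_3}{2\bar\beta_3+d-2}}\ \text{ if $\Delta_n$ is below an explicit threshold,}\qquad
n^{-\frac{2\bar\beta}{2\bar\beta+d}}\ \text{ otherwise.}
\]
Here $\ell_n=\log T_n$ if $\beta_2<\beta_3$, and $\ell_n=1$ if $\beta_2=\beta_3$. This statement, its analogue for $d=2$ and its asynchronous versions form Theorems 1--5 of \cite{AG}.

The proof in \cite{AG} rests on four variance propositions, which cut the time lags into three or four tuned ranges and draw on estimates from \cite{AGc}. The first proposition is itself divided into three cases according to the ties among the $\beta_l$. This division is also used in the later work \cite{MS} on noisy data. For asynchronous data, the proof follows the order of $2d$ observation times by means of permutations.

We replace all of this by one inequality. Let $F_t$ be the product kernel, with bandwidths $h_1,\dots,h_d$, evaluated at the latest observations available at time $t$. Then
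\begin{equation}\label{eq:intro}
|\Cov(F_s,F_t)|\le c\prod_{l=1}^d\frac1{h_l\vee\sqrt{(t-s-\Delta_n)_+}},\qquad 0\le t-s\le3 .
\end{equation}
Indeed, up to a constant, $X$ may be replaced by a Brownian motion with independent components. Each component then sees only its own two observation times, so their order relative to the other times is irrelevant. Integrating \eqref{eq:intro} gives all the regimes at once. The logarithm appears as $\log(h_3/h_2)$, which explains why it vanishes when $\beta_2=\beta_3$.

The bias due to asynchronicity is handled in \cite{AG} through the Euler scheme estimates of \cite{GL}, followed by a differentiation of the resulting integral in the time increments. We freeze the diffusion matrix at the same point in every transition density, so that the approximation is simply $\pi$ convolved with a Gaussian density. As a by-product, the $\mathcal C^3$ assumption made in \cite{AG} on $a$ and $b$ is not needed.

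Several ingredients come from earlier work. Heat kernel bounds for short lags and ergodicity for long lags are combined in \cite{DR,DST}, and smoothing for a unit of time before using ergodicity appears in \cite[Section 2.1]{DST}. The Gaussian bound is already factorised over the coordinates in \cite[Lemma 2]{AG}, for first moments; our point is to apply this to the whole second moment. Replacing transition densities one at a time and integrating over increments is the plan of \cite[Lemma 3]{AG}. Our two lemmas are standard, the second being the first step of the parametrix method \cite{Fr,MPZ}, and we prove both.

One statement needs a correction. Theorem 5 of \cite{AG} is deduced there from a variance bound which has the announced order only if $n\Delta_n/T_n$ is bounded. This condition is discussed after Proposition 4 of \cite{AG} but is missing from the theorem. We state it, and we show that the result is false without it.

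Section \ref{s:model} contains the assumptions and the two results we quote. The estimator and the main results are in Section \ref{s:main}, and the proofs are in Section \ref{s:proofs}. The appendix contains the proofs of the two lemmas and the counterexample.

\section{Model assumptions}\label{s:model}

We write $|\cdot|$ for the Euclidean and operator norms, and $\tilde a=aa^T$.

\medskip\noindent
\textbf{A1}: \textit{The coefficients are $\mathcal C^1$, with $|a|\le a_0$, $|b|\le b_0$, $|\partial_ia|\le a_1$ and $|\partial_ib|\le b_1$ for all $i$. Moreover $\tilde a\ge a_{\min}^2I$, where $a_{\min}>0$.}

\medskip\noindent
\textbf{A2}: \textit{We have $\langle y,b(y)\rangle\le-\tilde C|y|$ whenever $|y|\ge\tilde\rho$, where $\tilde C,\tilde\rho>0$.}

\begin{definition}
Let $0<\beta_1\le\dots\le\beta_d$ and $\mathcal L_1,\dots,\mathcal L_d>0$, and let $\lfloor\beta_l\rfloor$ be the largest integer strictly below $\beta_l$. The class $\Sigma$ consists of the pairs $(a,b)$ that satisfy A1--A2 with given constants and whose invariant density satisfies, for all $l$, all $0\le j\le\lfloor\beta_l\rfloor$ and all $u\in\R$,
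\[
\|\partial_l^j\pi\|_\infty\le\mathcal L_l,\qquad
\big\|\partial_l^{\lfloor\beta_l\rfloor}\pi(\cdot+ue_l)-\partial_l^{\lfloor\beta_l\rfloor}\pi\big\|_\infty\le\mathcal L_l|u|^{\beta_l-\lfloor\beta_l\rfloor}.
\]
\end{definition}

This is the class used in \cite{AG}. As there, $X$ is stationary, so we may index it by $t\in\R$. Its semigroup is $P_t$ and its generator is $L=\frac12\tr(\tilde a\nabla^2)+\langle b,\nabla\rangle$. We write $\pi(f)=\int f\pi$. Constants $c$ may vary from one occurrence to the next. They depend only on $d$, the parameters of $\Sigma$ and the kernel $K$ introduced below.

\medskip\noindent
\textbf{Gaussian bounds} \cite[Section 1.1 and Theorem 1.2]{MPZ}. \textit{Let $g_A$ be the centred Gaussian density with covariance matrix $A$. Under A1, $X$ has a transition density $p_t(y,z)$, continuous in $(y,z)$. There are $c,\lambda\ge1$, depending only on $d$ and the constants in A1, such that}
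\begin{equation}\label{eq:gauss}
c^{-1}g_{tI/\lambda}(z-y)\le p_t(y,z)\le c\,g_{\lambda tI}(z-y),\qquad 0<t\le4 .
\end{equation}
Increasing $\lambda$ only changes $c$, so we take $\lambda>(d+1)a_0^2$. We write $G_t=g_{\lambda tI}$.

\medskip\noindent
\textbf{Harris' theorem} \cite[Theorems 1.2, 1.3 and 3.2]{HM}. \textit{Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le\kappa_0V+\kappa_1$, where $\kappa_0\in(0,1)$. Suppose that $P(y,\cdot)\ge\eta\nu$ on $\{V\le R\}$, for some probability $\nu$, some $\eta\in(0,1)$ and some $R>2\kappa_1/(1-\kappa_0)$. Then $P$ has a unique invariant probability, and this probability integrates $V$. For some $\zeta>0$, $P$ is a strict contraction for the distance $\int(1+\zeta V)\,d|\mu_1-\mu_2|$ between probabilities. Both $\zeta$ and the contraction factor depend only on $\kappa_0,\kappa_1,\eta,R$.}

\section{Discrete observations}\label{s:main}

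\subsection{Construction of the estimator}

The component $X^l$ is observed at deterministic times $0=t^l_0<\dots<t^l_n\le t^l_{n+1}:=T_n$. Let $\varphi_l(t)$ be the last observation time of $X^l$ not exceeding $t$. The step and the asynchronicity are
\[
\Delta_n=\max_{l,i}\,(t^l_{i+1}-t^l_i),\qquad
\Delta_n'=\sup_{t\le T_n}\max_{l,m}|\varphi_l(t)-\varphi_m(t)| .
\]
Thus $t-\Delta_n\le\varphi_l(t)\le t$ and $\Delta_n'\le\Delta_n$. We assume throughout that $n$ is large enough for $\Delta_n\le1$ and $T_n\ge e$.

Let $K$ be bounded and supported in $[-1,1]$, with $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j\le\lfloor\beta_d\rfloor$. For $h\in(0,1]^d$, put $K_{h_l}=h_l^{-1}K(\cdot/h_l)$ and $\K_h(y)=\prod_lK_{h_l}(y_l)$. The estimator of \cite{AG} is
\[
\hat\pi_{h,n}(x)=\frac1{T_n}\int_0^{T_n}F_t\,dt,\qquad
F_t=\prod_{l=1}^dK_{h_l}\big(x_l-X^l_{\varphi_l(t)}\big).
\]
We measure its risk by
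\[
\mathcal R_n(h)=\sup_{(a,b)\in\Sigma}\ \sup_{x\in\R^d}\E\big[|\hat\pi_{h,n}(x)-\pi(x)|^2\big].
\]
When $d=2$ we set $h_3=1$ and $\beta_3=\infty$. The next two bounds hold for every sampling scheme, every $(a,b)\in\Sigma$ and every $x$.

\begin{proposition}\label{p:var}
If $0<h_1\le\dots\le h_d\le1$, then
\[
\Var(\hat\pi_{h,n}(x))\le c\,\frac{\Delta_n+h_1h_2\big(1+\log(h_3/h_2)\big)}{T_n\,h_1\cdots h_d}.
\]
\end{proposition}

\begin{proposition}\label{p:bias}
For all $h\in(0,1]^d$,
\[
\big|\E[\hat\pi_{h,n}(x)]-\pi(x)\big|\le c\sum_{l=1}^dh_l^{\beta_l}+c\sqrt{\Delta_n'}.
\]
\end{proposition}

\subsection{Main results, synchronous framework}

Put $\gamma=\sum_{l=1}^d1/\beta_l$ and $\gamma_3=\sum_{l=3}^d1/\beta_l$. The exponents in the rates are then
\[
\frac2{2+\gamma}=\frac{2\bar\beta}{2\bar\beta+d},\qquad
\frac2{2+\gamma_3}=\begin{cases}\frac{2\bar\beta_3}{2\bar\beta_3+d-2}&\text{if }d\ge3,\\[1mm] 1&\text{if }d=2.\end{cases}
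\]
Let $\ell_n=\log T_n$. When $\beta_2=\beta_3$, the choice $\ell_n=1$ is also allowed. The threshold and the two bandwidths are
\[
\Delta_n^*=\ell_n\Big(\frac{\ell_n}{T_n}\Big)^{\frac{1/\beta_1+1/\beta_2}{2+\gamma_3}},\qquad
h_l^*=\Big(\frac{\ell_n}{T_n}\Big)^{\frac1{\beta_l(2+\gamma_3)}},\qquad
\tilde h_l=n^{-\frac1{\beta_l(2+\gamma)}}.
\]
In both theorems $C$ is any fixed constant, on which $c$ may also depend.

\begin{theorem}\label{t:sync}
Let $d\ge2$, $t^l_i=i\Delta_n$ for $0\le i\le n$, and $T_n=n\Delta_n$, so that $\hat\pi_{h,n}(x)=\frac1n\sum_{i=0}^{n-1}\K_h(x-X_{i\Delta_n})$.
\begin{itemize}
\item[(i)] If $\Delta_n\le C\Delta_n^*$, then $\mathcal R_n(h^*)\le c\,(\ell_n/T_n)^{2/(2+\gamma_3)}$.
\item[(ii)] If $\Delta_n>\Delta_n^*$, then $\mathcal R_n(\tilde h)\le c\,n^{-2/(2+\gamma)}$.
\end{itemize}
\end{theorem}

For $d\ge3$, taking $\ell_n=1$ when $\beta_2=\beta_3$, these are Theorems 1 and 2 of \cite{AG}. To compare the conditions, note that $\Delta_n^*=\ell_nh_1^*h_2^*$ and $\sum_l|\log h_l^*|\le\gamma\log T_n$. For $d=2$ this is Theorem 3 of \cite{AG}.

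\subsection{Main results, asynchronous framework}

\begin{theorem}\label{t:async}
Let $d\ge3$, and let the observation times be arbitrary.
\begin{itemize}
\item[(i)] If $\Delta_n\le C\Delta_n^*$ and $\Delta_n'\le(\ell_n/T_n)^{2/(2+\gamma_3)}$, then $\mathcal R_n(h^*)\le c\,(\ell_n/T_n)^{2/(2+\gamma_3)}$.
\item[(ii)] If $n^{-2/(2\bar\beta+d)}\le\Delta_n\le CT_n/n$ and $\Delta_n'\le n^{-2/(2+\gamma)}$, then $\mathcal R_n(\tilde h)\le c\,n^{-2/(2+\gamma)}$.
\end{itemize}
\end{theorem}

With $\ell_n=\log T_n$, part (i) contains Theorem 4 of \cite{AG} and allows a step larger by a factor $\log T_n$. With $\ell_n=1$, it gives the rate without a logarithm when $\beta_2=\beta_3$. Part (ii) is Theorem 5 of \cite{AG}, with the condition $n\Delta_n\le CT_n$ made explicit (see Appendix \ref{a:example}). Both parts hold on the whole of $\Sigma$.

\section{Proof of the main results}\label{s:proofs}

We omit the index $n$ from $T_n,\Delta_n,\Delta_n',\Delta_n^*,\ell_n$, and we write $H=h_1\cdots h_d$.

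\subsection{Proof of Proposition \ref{p:var}}

We use ergodicity in the following form, which is proved in the appendix.

\begin{lemma}\label{l:erg}
There are $\theta,\rho,c>0$, uniform over $\Sigma$, such that $V(y)=\exp(\theta\sqrt{1+|y|^2})$ satisfies
\[
\|\pi V\|_\infty\le c,\qquad |P_tf-\pi(f)|\le c\,e^{-\rho t}\|f\|_\infty V
\]
for all $t\ge0$ and all bounded measurable $f$.
\end{lemma}

Let $B$ be a Brownian motion such that $B_t$ has density $G_t$. Its components are independent. Take times $u_1,\dots,u_N\in[0,4]$ with $N\le2d$, in any order and possibly with ties. Multiplying the upper bounds \eqref{eq:gauss} over the successive distinct times gives, for every measurable $\Phi\ge0$,
\begin{equation}\label{eq:dom}
\E\big[\Phi(X_{u_1},\dots,X_{u_N})\mid X_0=y\big]\le c\,\E\big[\Phi(y+B_{u_1},\dots,y+B_{u_N})\big].
\end{equation}
Put $k_l=|K_{h_l}(x_l-\cdot)|$. We have $\|k_l\|_\infty\le c/h_l$ and $\|k_l\|_1\le c$, and the density of $B_r^l$ is at most $c/\sqrt r$. Hence
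\begin{equation}\label{eq:one}
\sup_{y\in\R}\E\big[k_l(y+B^l_r)\big]\le\frac c{h_l\vee\sqrt r},\qquad r\ge0 .
\end{equation}

Fix $0\le s\le t\le T$, and set $\sigma_l=\varphi_l(s)-(s-1)\in[0,1]$. Apply \eqref{eq:dom} from time $s-1$. Since $\pi(y)V(y+B_1)\le c\,e^{\theta|B_1|}$, we obtain
\begin{equation}\label{eq:first}
\E|F_s|\le\E\big[|F_s|V(X_s)\big]\le c\,\E\Big[e^{\theta|B_1|}\int_{\R^d}\prod_lk_l(y_l+B^l_{\sigma_l})\,dy\Big]\le c .
\end{equation}

\medskip\noindent
$\bullet$ \emph{Short lags: $t-s\le3$.} Let $r_l=\varphi_l(t)-\varphi_l(s)$, so that $r_l\ge(t-s-\Delta)_+$. Apply \eqref{eq:dom} from time $s-1$ again and bound $\pi$ by a constant. The expectation factorises over the components:
\begin{align*}
\E|F_sF_t|&\le c\prod_l\int_\R\E\big[k_l(y+B^l_{\sigma_l})\,k_l(y+B^l_{\sigma_l+r_l})\big]\,dy\\
&=c\prod_l\int_\R k_l(y)\,\E\big[k_l(y+B^l_{r_l})\big]\,dy\ \le\ c\prod_l\frac1{h_l\vee\sqrt{r_l}} .
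\end{align*}
Set $\omega(u)=\prod_l(h_l\vee\sqrt u)^{-1}$, which is at least $3^{-d/2}$ on $[0,3]$. Together with \eqref{eq:first}, the last bound gives $|\Cov(F_s,F_t)|\le c\,\omega((t-s-\Delta)_+)$. This is \eqref{eq:intro}.

\medskip\noindent
$\bullet$ \emph{Long lags: $t-s>3$.} Let $f(y)=\E[F_t\mid X_{t-2}=y]$. Each $\varphi_l(t)-(t-2)$ lies in $[1,2]$, so \eqref{eq:dom} and \eqref{eq:one} give $\|f\|_\infty\le c$. By the Markov property, Lemma \ref{l:erg} and \eqref{eq:first},
\[
|\Cov(F_s,F_t)|=\big|\E\big[F_s\,\big(P_{t-s-2}f(X_s)-\pi(f)\big)\big]\big|\le c\,e^{-\rho(t-s)}.
\]

We now integrate over $s$ and $t$. The long lags contribute $c/T$, which is absorbed because $\omega$ is bounded below. This gives
\[
\Var(\hat\pi_{h,n}(x))\le\frac c{TH}\Big(\Delta+\int_0^3H\omega(u)\,du\Big),\qquad
H\omega(u)=\prod_{l=1}^d\Big(1\wedge\frac{h_l}{\sqrt u}\Big).
\]
Keeping one, two or three factors of this product, we find
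\[
\int_0^3H\omega(u)\,du\le\int_0^{h_2^2}\frac{h_1}{\sqrt u}\,du+\int_{h_2^2}^{h_3^2}\frac{h_1h_2}u\,du+\int_{h_3^2}^\infty\frac{h_1h_2h_3}{u^{3/2}}\,du
=h_1h_2\Big(4+2\log\frac{h_3}{h_2}\Big).
\]
For $d=2$, the third integral is replaced by $\int_1^3h_1h_2u^{-1}du\le2h_1h_2$. \qed

\subsection{Proof of Proposition \ref{p:bias}}

Let $\mathcal A$ be the convex set of symmetric matrices with spectrum in $[a_{\min}^2,(d+1)a_0^2]$. For $A,A'\in\mathcal A$, $r>0$ and $j=0,1,2$, we have
\begin{equation}\label{eq:der}
\begin{aligned}
\big(1+|v|/\sqrt r\big)\,|\nabla^jg_{rA}(v)|&\le c\,r^{-j/2}G_r(v),\\
\big(1+|v|/\sqrt r\big)\,|\nabla^j(g_{rA}-g_{rA'})(v)|&\le c\,|A-A'|\,r^{-j/2}G_r(v).
\end{aligned}
\end{equation}
Indeed, by scaling we may take $r=1$. Every derivative of $g_A(v)$ in $(v,A)$ is $g_A(v)$ times a polynomial in $v$ with coefficients bounded on $\mathcal A$. Such a product is at most $cG_1(v)$, because $\lambda>(d+1)a_0^2$.

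Let $L_z=\frac12\tr(\tilde a(z)\nabla^2)$ be the generator frozen at $z$. By A1,
\begin{equation}\label{eq:gen}
|(L-L_z)\psi(w)|\le c\,\big(|w-z|\,|\nabla^2\psi(w)|+|\nabla\psi(w)|\big).
\end{equation}
These bounds and It\^o's formula give the next lemma, as shown in the appendix.

\begin{lemma}\label{l:freeze}
For $0<t\le2$ and $y,y',z\in\R^d$,
\[
|p_t(y,y')-g_{t\tilde a(z)}(y'-y)|\le c\,\big(\sqrt t+|y'-z|\big)\,G_t(y'-y).
\]
\end{lemma}

\noindent
$\bullet$ \emph{Reduction.} Let $Q_l$ be convolution with $K_{h_l}$ in the $l$-th variable. Its norm on $L^\infty$ is at most $\|K\|_1$, and $\|Q_l\pi-\pi\|_\infty\le ch_l^{\beta_l}$ by Taylor's formula. Hence $\K_h*\pi-\pi=\sum_lQ_1\cdots Q_{l-1}(Q_l\pi-\pi)$ is bounded by $c\sum_lh_l^{\beta_l}$. This proves the proposition when $\Delta'=0$.

Now let $\delta=\Delta'\in(0,1]$ and fix $t$. By stationarity, $(X^l_{\varphi_l(t)})_l$ has the law of $Y=(X^l_{s_l})_l$ for some $s_1,\dots,s_d\in[\delta,2\delta]$. It suffices to show that $Y$ has a density $q$ with
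\begin{equation}\label{eq:goal}
\|q-\pi\|_\infty\le c\sqrt\delta ,
\end{equation}
since then $\E[F_t]=\K_h*q(x)$ is within $c\sqrt\delta$ of $\K_h*\pi(x)$.

\medskip\noindent
$\bullet$ \emph{Freezing.} Let $u_1<\dots<u_N$ be the distinct values of the $s_l$. Put $u_0=0$ and $\tau_j=u_j-u_{j-1}$. Denote by $y_j$ the position at time $u_j$, and by $v_j=y_j-y_{j-1}$ the increments. The value of $Y$ is $z=y_0+S(v)$, where $S(v)_l=\sum_{j:\,u_j\le s_l}v_j^l$. The change of variables from $(y_0,\dots,y_N)$ to $(z,v)$ has Jacobian one, so
\[
q(z)=\int_{\R^{dN}}\pi(z-S(v))\prod_{j=1}^Np_{\tau_j}(y_{j-1},y_j)\,dv,\qquad\text{where }|y_j-z|\le\sum_i|v_i| .
\]
Fix $z$ and put $A=\tilde a(z)$. Replace the factors $p_{\tau_j}(y_{j-1},y_j)$ by $g_{\tau_jA}(v_j)$ one at a time. Both are at most $cG_{\tau_j}(v_j)$, so by Lemma \ref{l:freeze} the total error is at most
\[
c\int_{\R^{dN}}\Big(\sqrt\delta+\sum_i|v_i|\Big)\prod_jG_{\tau_j}(v_j)\,dv\le c\sqrt\delta .
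\]
After the replacement, $S(v)$ has the law of $(Z^l_{s_l})_l$, where $Z$ is a Brownian motion with covariance $A$. This Gaussian vector has covariance $\delta A+\Gamma$, where $\Gamma$ is the covariance of $(Z^l_{s_l-\delta})_l$. In particular $\Gamma\ge0$ and $\tr\Gamma\le da_0^2\delta$. We have proved
\begin{equation}\label{eq:conv}
|q(z)-\pi*g_{\delta A+\Gamma}(z)|\le c\sqrt\delta,\qquad|\pi(z)-\pi*g_{\delta A}(z)|\le c\sqrt\delta .
\end{equation}
The second inequality is the case $s_1=\dots=s_d=\delta$ of the first.

\medskip\noindent
$\bullet$ \emph{Conclusion.} If $\beta_1\ge1$, then $\pi$ is Lipschitz and \eqref{eq:goal} already follows. The following argument covers every $\beta$. For $r\ge\delta$, set
\[
\chi_r(w)=(g_{rA+\Gamma}-g_{rA})(z-w),\qquad D(r)=\pi(\chi_r).
\]
We have $\partial_r\chi_r=L_z\chi_r$, and $\pi(L\chi_r)=0$ by stationarity. Thus $D'(r)=\pi((L_z-L)\chi_r)$. Apply \eqref{eq:gen}, and \eqref{eq:der} with $A'=A+\Gamma/r\in\mathcal A$. Since $\pi$ is bounded, we get
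\[
|D(r)|\le c\,\delta/r,\qquad|D'(r)|\le c\,\delta\,r^{-3/2}.
\]
So $D$ vanishes at infinity, and $|D(\delta)|\le c\delta\int_\delta^\infty r^{-3/2}dr\le c\sqrt\delta$. As $D(\delta)$ is the difference of the two convolutions in \eqref{eq:conv}, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorems \ref{t:sync} and \ref{t:async}}

For $\varepsilon\in(0,1]$, let $h(\varepsilon)=(\varepsilon^{1/\beta_l})_l$. Its entries are nondecreasing and $H=\varepsilon^\gamma$. We have $h^*=h(\varepsilon_*)$ and $\tilde h=h(\tilde\varepsilon)$, where
\[
\varepsilon_*=(\ell/T)^{1/(2+\gamma_3)},\qquad\tilde\varepsilon=n^{-1/(2+\gamma)}.
\]
Moreover $\Delta^*=T\varepsilon_*^{2+\gamma}$. For $\varepsilon\in[\varepsilon_*,1]$,
\[
1+\log\frac{h_3}{h_2}=1+\Big(\frac1{\beta_2}-\frac1{\beta_3}\Big)\log\frac1\varepsilon\le c\,\ell
\qquad\text{and}\qquad\frac{\ell\,h_1h_2}{TH}=\frac\ell{T\varepsilon^{\gamma_3}}\le\varepsilon^2 .
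\]
The two propositions therefore give
\begin{equation}\label{eq:risk}
\mathcal R_n(h(\varepsilon))\le c\Big(\varepsilon^2+\Delta'+\frac\Delta{T\varepsilon^\gamma}\Big),\qquad\varepsilon_*\le\varepsilon\le1 .
\end{equation}
Taking $\varepsilon=\varepsilon_*$ proves part (i) of both theorems.

In Theorem \ref{t:sync}(ii), we have $\Delta'=0$ and $\tilde\varepsilon^{\,2+\gamma}=\Delta/T>\varepsilon_*^{2+\gamma}$. So \eqref{eq:risk} applies with $\varepsilon=\tilde\varepsilon$ and gives the bound $c\tilde\varepsilon^{\,2}$.

In Theorem \ref{t:async}(ii), take $h=\tilde h$. The lower bound on the step reads $\Delta\ge H^{2/d}$. Since the $h_l$ are nondecreasing,
\[
\Delta\ge(h_1h_2h_3)^{2/3}\ge h_1h_2\,(h_3/h_2)^{2/3}\ge\tfrac23\,h_1h_2\big(1+\log(h_3/h_2)\big).
\]
Proposition \ref{p:var} then bounds the variance by $c\Delta/(TH)\le c/(nH)=c\tilde\varepsilon^{\,2}$. Proposition \ref{p:bias} bounds the squared bias by $c\tilde\varepsilon^{\,2}$. \qed

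\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:erg}}

Let $\theta=\tilde C/a_0^2$ and $w(y)=\sqrt{1+|y|^2}$. Since $\nabla w=y/w$ and $0\le\nabla^2w\le I/w$,
\[
\frac{LV}V\le\theta\Big(\frac{\langle y,b(y)\rangle}w+\frac{da_0^2}{2w}+\frac{\tilde C}2\Big).
\]
By A2, the right side is at most $-\kappa:=-\theta\tilde C/4$ outside a fixed ball. Hence $LV\le-\kappa V+c$ everywhere. It\^o's formula, localisation and Fatou's lemma give $P_1V\le e^{-\kappa}V+c$.

The sublevel sets of $V$ are bounded. On each of them, the lower bound in \eqref{eq:gauss} shows that $P_1(y,\cdot)$ dominates a fixed multiple of the uniform law on the unit ball. Harris' theorem thus applies to $P_1$, with constants uniform over $\Sigma$. It gives $\pi(V)<\infty$, and so $\pi(V)\le c/(1-e^{-\kappa})$. The contraction, applied to $\delta_y$ and $\pi$, gives the second claim for integer $t$. For other $t$, write $P_tf=P_j(P_{t-j}f)$ with $j$ an integer and $0\le t-j<1$.

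Finally, $V(z)\le V(y)e^{\theta|z-y|}$, so
\[
\pi(z)V(z)\le\int\pi(y)V(y)\,e^{\theta|z-y|}p_1(y,z)\,dy\le c\,\pi(V)\le c .
\]
This proves the first claim. \qed

\subsection{Proof of Lemma \ref{l:freeze}}

Since $\tilde a$ is Lipschitz, \eqref{eq:der} gives $|g_{t\tilde a(y')}-g_{t\tilde a(z)}|\le c|y'-z|G_t$. We may therefore assume that $y'=z$. Put $\psi_r(w)=g_{r\tilde a(z)}(z-w)$. Then $\partial_r\psi_r=L_z\psi_r$, and by \eqref{eq:der} and \eqref{eq:gen},
\[
|(L-L_z)\psi_r(w)|\le c\,r^{-1/2}G_r(z-w).
\]
Let $\eta>0$ and apply It\^o's formula to $\psi_{t+\eta-u}(X_u)$ for $u\in[0,t]$. Using \eqref{eq:gauss} and $G_u*G_{t+\eta-u}=G_{t+\eta}$, we obtain
\[
|P_t\psi_\eta(y)-\psi_{t+\eta}(y)|=\Big|\int_0^tP_u(L-L_z)\psi_{t+\eta-u}(y)\,du\Big|\le c\,G_{t+\eta}(z-y)\int_0^t\frac{du}{\sqrt{t-u}} .
\]
As $\eta\to0$, we have $P_t\psi_\eta(y)\to p_t(y,z)$, because $p_t(y,\cdot)$ is bounded and continuous. The lemma follows. \qed

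\subsection{The condition $n\Delta_n\le CT_n$ cannot be omitted}\label{a:example}

This example is not used in the proofs. Let $d\ge3$, $(a,b)\in\Sigma$ and $h=\tilde h$, so that $H=n^{-d/(2\bar\beta+d)}$. Put $\Delta=n^{-2/(2\bar\beta+d)}>H$ and $m=\lceil\Delta^{-1}\log n\rceil$, which is less than $n$ for large $n$. Observe all the components at $n-m$ common times in $(0,H]$, and at $\Delta,2\Delta,\dots,m\Delta=T$. Then $T\to\infty$, $\Delta\to0$ and $\Delta'=0$, so the other hypotheses of Theorem \ref{t:async}(ii) hold.

For $t\ge H$, the variables $F_t$ involve at most $m+1$ observations. They therefore all vanish, except on an event of probability at most $c(m+1)H\to0$. The interval $[0,H]$ contributes at most $c/T$ to the estimator. Hence $\hat\pi_{\tilde h,n}(x)\to0$ in probability, whereas $\pi(x)=\int\pi(y)p_1(y,x)\,dy>0$. The estimator is not even consistent.

\end{document}
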